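# Sparse Uniformly Most Reliable Graphs Almost Never Exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph with $n$ vertices and $m$ edges is uniformly most reliable if, whatever the probability with which edges fail, no other such graph is more likely to stay connected. Boesch conjectured in 1986 that one exists for all $n$ and $m$. The known counterexamples have $m-n$ bounded or lack only $O(n)$ edges, and the existence problem has been open between these extremes. We show that no uniformly most reliable graph exists for almost all $m\le n^{11/10}$. The result also covers constant average degree, where the proportion of exceptions tends to zero as the constant grows. The proof carries over the recursive balancing in Chatwin's solution of the muffin problem: a uniformly most reliable graph must obey two rounds of this recursion and cannot satisfy the third. We also show that Boesch's conjecture fails for asymptotically at least a quarter of all values of $m$.

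## 1 Introduction

We study the problem of placing $m$ unreliable links among $n$ sites so that the network is as likely as possible to remain connected. All graphs are simple. Each edge is *closed* with probability $\varepsilon$ and *open* otherwise, independently of the other edges. The reliability $\mathrm{Rel}(G,\varepsilon)$ is the probability that the open edges connect all the vertices.

For $n-1\le m\le\binom n2$, the *class* $(n,m)$ consists of the graphs with $n$ vertices and $m$ edges. A member $G$ is a *uniformly most reliable graph* (UMRG) if
$$\mathrm{Rel}(G,\varepsilon)\ge \mathrm{Rel}(G',\varepsilon)\qquad\text{for all } G' \text{ in the class and all }\varepsilon\in[0,1].$$
The existence problem asks which classes contain a UMRG.

### 1.1 History of the Existence Problem

The problem begins with a conjecture of Boesch (1986).

**Conjecture 1.** *Every class contains a UMRG.*

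The following results describe the two ends of the range of $m$. We do not use them.

**Theorem 1.**
1. *A UMRG exists when $m\le n+3$* (Boesch et al. 1991; Wang 1994, corrected by Landgren and Steif 2024).
2. *None exists when $n\ge6$ is even and $m=\binom n2-\frac{n+2}2$* (Kelmans 1981; Myrvold et al. 1991).
3. *None exists for infinitely many $n$ when $m=n+4$* (Romero and Safe 2023), *and likewise for several other fixed values of $m-n$* (Brand et al. 2026).

Brown and Cox (2014) and Archer et al. (2019) treat further classes with at most $n$ missing edges. So Conjecture 1 is false. As far as we know, however, the existing counterexamples account for only $O(n)$ of the roughly $n^2/2$ classes on $n$ vertices. In particular, none has $m-n\to\infty$ and $m=o(n^2)$. This leaves the following form of the problem.

**Question 1.** *Does Conjecture 1 hold for almost all classes, or at least for almost all sparse classes?*

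Both answers are negative.

- If $M/n\to\infty$ and $M\le n^{11/10}$, then only $o(M)$ of the classes with $m\le M$ contain a UMRG (Theorem 16).
- A proportion at least $1/4-o(1)$ of all classes on $n$ vertices contain no UMRG. The proportion tends to $1$ as the edge density tends to $0$ or to $1$ (Corollary 21).

We do not classify every class. Small average degree, integer average degree and much of the intermediate range remain open.

Several ingredients come from earlier work. The recursion is modelled on that of Chatwin (2019), as explained in §2, although none of his theorems is needed. Playing one value of $\varepsilon$ against another is the method of the earlier counterexamples. Wang and Zhang (1997) found an even-spreading rule for the long chains of a subdivided cubic graph. Brand et al. (2026) used the small cuts around short cycles to relate reliability to girth. Our expansion in §3 is a polymer expansion of the usual kind.

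### 1.2 Preliminaries

Throughout, $\{z\}$ is the fractional part of $z$, $d_v$ is the degree of $v$, and
$$k=\lfloor 2m/n\rfloor,\qquad \theta=\{2m/n\},\qquad r=1-\varepsilon,\qquad \beta=r^2/\varepsilon^2,\qquad x_v=\varepsilon^{d_v}.$$
A graph in the class is *almost regular* if all its degrees are $k$ or $k+1$. It then has $\theta n$ vertices of degree $k+1$, and the set $\partial X$ of edges leaving a vertex set $X$ satisfies
$$|\partial X|\ge |X|\,(k+1-|X|).\tag{1}$$

Let $t(G)$ be the number of spanning trees and $R$ the effective resistance. We use Harris's inequality and the standard facts about electrical networks; see Lyons and Peres (2016).

**Lemma 2.** *A UMRG maximizes $t$ in its class. If $k\ge3$, it is almost regular.*

**Proof.** The first claim holds because $\mathrm{Rel}(G,\varepsilon)=t(G)r^{n-1}+O(r^n)$ as $r\to0$.

For $k\ge3$, Bauer et al. (1985) construct an almost regular, $k$-edge-connected member of the class in which every cut of size $k$ isolates a vertex. Comparing with it as $\varepsilon\to0$, we see that a UMRG is $k$-edge-connected and has at most $(1-\theta)n$ cuts of size $k$. So all its degrees are at least $k$, and at least $\theta n$ of them exceed $k$. The degrees sum to $kn+\theta n$, and the second claim follows. ■

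## 2 Balancing Rounds and Generic Classes

In the muffin problem, $m$ muffins are shared equally among students so that the smallest piece is as large as possible. In the main case each muffin is cut in two, and the numbers of pieces that students receive differ by at most one. So a muffin is an edge, a student is a vertex, and there are two kinds of vertices.

Chatwin (2019) solves the problem by a recursion. Objects of one kind are spread as evenly as possible over the objects that receive them. The receivers then fall into two kinds, which sets up the next problem. We run the same scheme on a class of graphs.

### 2.1 The rounds

Let $S$ be the smaller and $T$ the larger of the two degree classes, with degrees $d_S$ and $d_T$.

**Round 1.** Make $S$ independent and spread its edges evenly over $T$. Each vertex of $T$ gets $\lfloor\kappa\rfloor$ or $\lceil\kappa\rceil$ neighbors in $S$, where $\kappa=d_S|S|/|T|$. This splits $T$ in two. Call the smaller part $B$ and the larger part $A$.

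**Round 2.** Make $B$ independent. Every vertex of $B$ then has the same numbers $c_S$ and $c_A=d_T-c_S$ of neighbors in $S$ and in $A$. For $Q\in\{S,A\}$, spread these edges evenly over $Q$, at the average rate $\kappa_Q=c_Q|B|/|Q|$. This splits $Q$ into $Q_0$ and $Q_1$, whose vertices have $\lfloor\kappa_Q\rfloor$ and $\lceil\kappa_Q\rceil$ neighbors in $B$.

**Round 3.** A vertex of $B$ now has on average $\nu_Q$ neighbors in $Q_1$, for $Q\in\{S,A\}$. These edges remain to be spread over $B$.

All these numbers depend only on $k$ and $\theta$. With $s=\min(\theta,1-\theta)$ and $\psi=\min(\{\kappa\},1-\{\kappa\})$,
$$\kappa=\frac{d_S\,s}{1-s},\qquad \kappa_S=\frac{c_Sd_S\psi}{\kappa},\qquad \kappa_A=\frac{c_A\psi}{1-\psi},\qquad \nu_Q=c_Q\{\kappa_Q\}\frac{\lceil\kappa_Q\rceil}{\kappa_Q}.\tag{2}$$

**Definition 1.** Fix $0<\eta<1/10$. A number is *generic* if its distance from $\frac12\mathbb Z$ is at least $\eta$. A class is *generic* if $\theta,\kappa,\kappa_S,\kappa_A,\nu_S,\nu_A$ are all generic.

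From now on, implied constants may depend on $\eta$, and $k$ is large in terms of $\eta$. If $\theta$ and $\kappa$ are generic, then $\kappa$, $c_Q$ and $\kappa_Q$ are all $\Theta(k)$. In a generic class each of $S_0,S_1,A_0,A_1,B$ has size $\Theta(n)$, and
$$\nu_Q=\Theta(k),\qquad c_Q-\nu_Q=\Theta(k).\tag{3}$$

### 2.2 Most classes are generic

**Lemma 3.** *Among the classes with given $n$ and $k$, the proportion that are not generic is at most $24\eta+O(1/k+k^3/n)$.*

**Proof.** Suppose that $z$ is uniform on an interval of length $\Theta(1)$, on which $|F'|=\Theta(k)$ and $F''=O(k)$. The interval splits into $O(k)$ pieces on which $\lfloor F\rfloor$ is constant. The two end pieces have length $O(1/k)$. Conditional on any other piece, $\{F(z)\}$ has density $1+O(1/k)$ on $(0,1)$. So $F(z)$ fails to be generic with probability $4\eta+O(1/k)$.

Let $\theta$ be uniform on $(0,1)$. It fails to be generic with probability $4\eta$. Apply the observation in turn to the following maps, each of which has the required derivatives by (2):

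- $s\mapsto\kappa$, on each of the two generic ranges of $\theta$;
- $\psi\mapsto\kappa_Q$, with $\lfloor\kappa\rfloor$ fixed, on each of the two generic ranges of $\{\kappa\}$;
- $\{\kappa_Q\}\mapsto\nu_Q$, with $\lfloor\kappa_Q\rfloor$ also fixed.

The values of $\theta$ that give a generic class therefore form a union of $O(k^3)$ intervals, of total length at least $1-24\eta-O(1/k)$. The actual values of $\theta$ form a progression with step $2/n$, and the bound follows. ■

### 2.3 Sketch of the strategy

We shall compare a UMRG with the graphs obtained by switching two distant edges. These comparisons force Rounds 1 and 2 exactly.

In Round 3, a vertex of $B$ receives two kinds of special neighbors, from $S_1$ and from $A_1$. Their degrees differ by one, so one kind carries $\varepsilon$ times the weight of the other. Reliability requires the total weight to be balanced, and no single arrangement does this for two very different values of $\varepsilon$.

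## 3 Expanding the Reliability over Small Sets

A *cluster* is a component of the graph of open edges. If $X$ is a union of $i$ clusters, put $I_X=(-1)^i$; otherwise put $I_X=0$. Let $w(X)=\mathbb E I_X$.

Suppose that $i<n/2$ and some cluster has at least $n-i$ vertices. Summing over all unions of the other clusters gives
$$\sum_{|X|\le i}I_X=\mathbf 1[\text{there is only one cluster}].\tag{4}$$

For a subgraph $F$, possibly with isolated vertices, define
$$\mathrm{wt}(F)=\prod_{v\in V(F)}(-x_v)\cdot\Big(\frac r{\varepsilon^2}\Big)^{e(F)}\sum_{O\subseteq E(F)}(-1)^{\mathrm{rk}\,O}\varepsilon^{e(F)-|O|},$$
where $\mathrm{rk}\,O$ is the number of edges in a maximal forest of $O$.

**Lemma 4.** *We have $w(X)=\sum_{V(F)=X}\mathrm{wt}(F)$. Each bridge of $F$ contributes a factor $-\beta$ to $\mathrm{wt}(F)$. A tree and a cycle on $j$ vertices have the respective weights*
$$-\beta^{j-1}\prod x_v\qquad\text{and}\qquad-(r/\varepsilon^2)^j(2-r^j)\prod x_v .$$

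**Proof.** Let $E$ be the set of edges inside $X$. Since $\varepsilon^{|\partial X|}=\varepsilon^{-2|E|}\prod_{v\in X}x_v$, summing over the open set $O\subseteq E$ gives
$$w(X)=\prod_{v\in X}(-x_v)\sum_{O\subseteq E}(-1)^{\mathrm{rk}\,O}(r/\varepsilon^2)^{|O|}(1/\varepsilon)^{|E|-|O|}.$$
Write $1/\varepsilon=1+r/\varepsilon$ and expand to get the first claim.

Adding a bridge to $O$ always raises the rank by one, so a bridge contributes $(r/\varepsilon^2)(\varepsilon-1)=-\beta$. For a cycle, $\mathrm{rk}\,O=|O|$ unless $O$ is the whole cycle, so the sum over $O$ is $(-r)^j-2(-1)^j$. ■

Call an edge *mixed* if its ends have different degrees.

**Lemma 5.** *Let $k\ge10$, and let $G$ and $G'$ be almost regular members of one class. Suppose that in both graphs every cut with at least three vertices on each side has at least $3k-6$ edges. If $G'$ has more mixed edges than $G$, then $G$ is not a UMRG.*

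**Proof.** If no cluster has $n-2$ or more vertices, then some cut with at least three vertices on each side is closed. By (4), each reliability is $\sum_{|X|\le2}w(X)+O(\varepsilon^{3k-6})$ as $\varepsilon\to0$ with $n$ fixed.

By Lemma 4, the only part of this sum that is not determined by the degrees is
$$-\beta\sum_{uv\in E}x_ux_v=-\frac\beta2\sum_vd_vx_v^2+\frac\beta2\sum_{uv\in E}(x_u-x_v)^2.$$
Each mixed edge adds $r^4\varepsilon^{2k-2}/2$ to the last term. So $G'$ is more reliable for small $\varepsilon$. ■

## 4 Bounds on Cuts

To use (4), we must control the cuts that have many vertices on both sides. Spanning trees give a lower bound on their size.

**Lemma 6.** *Let $G$ be a UMRG with $k$ large. Then $R(u,v)\le2/(k-2)$ for all nonadjacent $u,v$. Every cut with more than $k/2$ vertices on each side has more than $20k$ edges.*

**Proof.** The resistances of the edges sum to $n-1$, so some edge $e$ has $R(e)<2/k$. Replacing $e$ by $uv$ multiplies $t(G)$ by at least $(1-R(e))(1+R(u,v))$. By Lemma 2 this factor is at most $1$, which gives the first claim.

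Suppose that $|\partial X|\le20k$, with more than $k/2$ vertices on each side. Choose $u\in X$ on at most $40$ edges of the cut. Choose $v\notin X$, nonadjacent to $u$, on at most $80$ of them.

The function $\varphi=\frac1{20}\mathbf 1_X+\mathbf 1_u-\mathbf 1_v$ has $\varphi(u)-\varphi(v)=2.05$ and Dirichlet energy at most $2.05k+O(1)$. Hence $R(u,v)\ge2.05/k-O(k^{-2})$, contradicting the first claim. ■

We also need a count of cuts that does not depend on $n$. Easo et al. (2025) prove the following. Suppose that, in an infinite, connected, locally finite graph, the effective conductance from a vertex to infinity is bounded below by a positive constant. Then there is $K$ such that every vertex is separated from infinity by at most $K^i$ minimal edge cuts of size $i$, for every $i$.

**Lemma 7.** *There is an absolute constant $K\ge2$ with the following property. In any finite connected graph with all effective resistances at most $1$, any two vertices are separated by at most $K^i$ minimal cuts of size $i$.*

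**Proof.** There are countably many pairs $(H,y)$, where $H$ is such a graph and $y$ is one of its vertices. Attach a copy of each pair to the infinite $3$-regular tree, identifying the vertices $y$ with distinct tree vertices.

Every vertex of the resulting graph has resistance at most $2$ to infinity. A minimal cut between $x$ and $y$ in $H$ is a minimal cut between $x$ and infinity. Now apply the quoted theorem. ■

Put $N_0=\lceil K^2\rceil$.

## 5 Switching Two Distant Edges

In this section and the next, $G$ is a UMRG, $k$ is large, and $k\le2n^{1/10}$. Two vertices are *far* if their distance is at least $9$. At most $2(k+1)^8$ vertices fail to be far from a given vertex, and this number is $o(n/k)$ as $k\to\infty$.

Let $ab$ and $a'b'$ be edges with $a$ and $a'$ far. Call their four ends the *terminals*. The *switch* of these edges is
$$G'=G-ab-a'b'+ab'+a'b.$$
It is a simple graph with the same degrees as $G$.

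### 5.1 Branches and types

**Definition 2.** The *branch* $\mathrm{Br}(a,b)$ is the rooted tree of nonbacktracking walks in $G$ that start at $a$ and do not begin with the edge $ab$. Each walk is labelled by the degree of its last vertex. *Level $i$* consists of the walks with $i$ vertices. Two branches *agree to level $i$* if their first $i$ levels are isomorphic as labelled rooted trees.

Let $\pi_i(a,b)$ be the sum of $\prod x_v$ over the walks in level $i$. Thus
$$\pi_1(a,b)=x_a,\qquad \pi_{i+1}(a,b)=x_a\sum_{u\sim a,\ u\ne b}\pi_i(u,a).\tag{5}$$

We define types by the usual color refinement. All vertices have the same $0$-type, and the $1$-type is the degree. The $(i+1)$-type of a vertex consists of its $i$-type and the multiset of $i$-types of its neighbors.

By induction, $\mathrm{Br}(a,b)$ and $\mathrm{Br}(a',b')$ agree to level $i$ whenever $a,a'$ have the same $i$-type and $b,b'$ have the same $(i-1)$-type.

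**Definition 3.** Let $p,q\ge1$ and $j=p+q\le7$. The switch is *$(p,q)$-matched* if

- $G$ has no cycle shorter than $j$;
- $\mathrm{Br}(a,b)$ and $\mathrm{Br}(a',b')$ agree to level $p-1$;
- $\mathrm{Br}(b,a)$ and $\mathrm{Br}(b',a')$ agree to level $q-1$.

For such a switch, write
$$\Pi=\big(\pi_p(a,b)-\pi_p(a',b')\big)\big(\pi_q(b,a)-\pi_q(b',a')\big).$$

### 5.2 The effect on small sets

Let $W_i(H,Y)$ be the sum of $w(X)$, computed in $H$, over the $i$-element subsets $X$ of $Y$.

**Lemma 8.** *Let the switch be $(p,q)$-matched, and let $Y$ contain every vertex within distance $6$ of a terminal. Then $W_i(G',Y)=W_i(G,Y)$ for $i<j$, and*
$$W_j(G',Y)-W_j(G,Y)=\Delta:=\beta^{j-1}\Pi+\sum_C|\mathrm{wt}(C)|,$$
*where $C$ runs over the $j$-cycles of $G$ through $ab$ or $a'b'$.*

**Proof.** Label each vertex by its degree in $G$. By Lemma 4, $W_i$ is a linear combination of the numbers of copies inside $Y$ of labelled graphs on $i$ vertices.

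The number of copies of a disconnected graph is a polynomial in the numbers of copies of connected graphs with fewer vertices, an observation going back to Whitney (1932). Indeed, the product of the embedding counts of its components counts its own embeddings, together with embeddings of smaller graphs formed by overlapping the components. Induction gives the claim. It therefore suffices to compare connected subgraphs with at most $j$ vertices.

Those that use none of the four old and new edges are common to $G$ and $G'$. The edges $ab$ and $a'b'$ are at distance at least $7$, and $G$ has no cycle shorter than $j$. So every other such subgraph, in $G$ or in $G'$, uses exactly one of the four edges. It is either a tree or one of the cycles $C$.

For the same reasons, the trees through $ab$ correspond bijectively to pairs of rooted subtrees of $\mathrm{Br}(a,b)$ and $\mathrm{Br}(b,a)$ with at most $j$ vertices in total. The trees through $ab'$ correspond to such pairs in $\mathrm{Br}(a,b)$ and $\mathrm{Br}(b',a')$, and similarly for the other two edges.

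Let $N_a(F)$ count the copies of a labelled rooted tree $F$ at the root of the branch at $a$, and likewise for the other terminals. The number of trees formed from a pair $(F_1,F_2)$ is larger in $G$ than in $G'$ by
$$\big(N_a(F_1)-N_{a'}(F_1)\big)\big(N_b(F_2)-N_{b'}(F_2)\big).$$
This vanishes unless $F_1$ reaches level $p$ and $F_2$ reaches level $q$. In that case they are paths with exactly $p$ and $q$ vertices.

So all counts of connected graphs on fewer than $j$ vertices are unchanged. On $j$ vertices, the weights in Lemma 4 give the stated difference. ■

### 5.3 The effect on the reliability

When $n$ is very large compared with $k$, isolated vertices appear all over the graph. We remove their effect by conditioning.

Let $U$ be the set of vertices within distance $20$ of a terminal; it is the same in $G$ and $G'$. Let $\mathcal E$ be the event that every cluster meets $U$. This event is increasing and depends only on edges with an end outside $U$, so it too is the same for both graphs. For $H\in\{G,G'\}$, put
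$$V_i(H)=\sum_{|X|=i}\mathbb E[I_X\mid\mathcal E].$$

**Lemma 9.** *Let $1/(2k)\le\varepsilon\le1/N_0$ and $H\in\{G,G'\}$. Then $|V_i(H)|\le k^{O(1)}\varepsilon^{ik}$ for $i\le7$, and*
$$\Big|\frac{\mathrm{Rel}(H,\varepsilon)}{\mathbb P(\mathcal E)}-\sum_{i=0}^7V_i(H)\Big|\le k^{O(1)}\varepsilon^{8k}.$$

**Proof.** By Harris's inequality, any given $i$ edges are all closed with conditional probability at most $\varepsilon^i$. On $\mathcal E$, a union of clusters with at most $14$ vertices lies within distance $13$ of $U$. There are only $k^{O(1)}$ such sets. Together with (1), this bounds $V_i$.

By (4), it remains to show that, with conditional probability at most $k^{O(1)}\varepsilon^{8k}$, no cluster has $n-7$ or more vertices. This can happen in two ways.

**Case 1.** The clusters with at most $7$ vertices cover at least $8$ vertices. Then some union of them has between $8$ and $14$ vertices, and the bound follows from (1).

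**Case 2.** Two clusters each have at least $8$ vertices. Choose $x,y\in U$, one in each. Delete the cluster of $x$ from $H$, and let $X$ be the component containing $y$. Then $\partial X$ is a closed minimal cut between $x$ and $y$. Both of its sides are connected and have at least $8$ vertices.

Suppose first that one side has $i\le k/2$ vertices. A given vertex lies in at most $(e(k+1))^i$ connected sets of size $i$. These cuts therefore contribute at most
$$|U|\sum_{8\le i\le k/2}(e(k+1))^i\,\varepsilon^{i(k+1-i)}\le k^{O(1)}\varepsilon^{8k}.$$

Otherwise the cut has at least $19k$ edges by Lemma 6, since a switch changes the size of a cut by at most $2$. We check that Lemma 7 applies. Any two vertices of $G$ have a common non-neighbor, so all resistances in $G$ are at most $4/(k-2)$. Deleting an edge $e$ multiplies resistances by at most $1/(1-R(e))$, so all resistances in $H$ are at most $1$. As $K\varepsilon\le\varepsilon^{1/2}$, these cuts contribute at most
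$$|U|^2\sum_{i\ge19k}(K\varepsilon)^i\le2|U|^2\varepsilon^{9k}.$$
■

**Proposition 10.** *Let $\varepsilon=1/N$ for an integer $N$ with $N_0\le N\le2k$. Every $(p,q)$-matched switch has $\Pi\le0$. If $ab$ lies on a cycle of length $p+q$, then $\Pi<0$.*

**Proof.** Let $|X|\le7$. Call a component of $H[X]$ *outer* if it has a vertex at distance at least $20$ from the terminals. All its vertices are then at distance at least $14$. Let $Z$ be the union of the outer components; it is the same in $G$ and $G'$.

The edges meeting $X\setminus Z$ lie inside $U$ and do not meet $Z$. Hence
$$\mathbb E[I_X\mid\mathcal E]=w(X\setminus Z)\,\mathbb E[I_Z\mid\mathcal E].$$
For fixed $Z$, the set $X\setminus Z$ ranges over the subsets of a set $Y_Z$. This consists of the vertices within distance $19$ of a terminal that are neither in $Z$ nor adjacent to it. Therefore
$$V_i(H)=\sum_Z\mathbb E[I_Z\mid\mathcal E]\;W_{i-|Z|}(H,Y_Z).$$

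The coefficients are the same for both graphs, and Lemma 8 applies to every $Y_Z$. So $V_i(G')=V_i(G)$ for $i<j$. For $i=j$, only $Z=\emptyset$ contributes to the difference, which is $\Delta$.

Since $G$ is a UMRG, Lemma 9 now gives $\Delta\le k^{O(1)}\varepsilon^{(j+1)k}$. On the other hand, $w(X)$ is a polynomial in $\varepsilon$ with integer coefficients and degree at most $|X|(k+1)$. So $\Delta$ is an integer multiple of $\varepsilon^{j(k+1)}$. For large $k$ it follows that $\Delta\le0$, which gives both claims. ■

**Corollary 11.** *Let $i\in\{2,3\}$. If every vertex is far from some vertex of the same $i$-type, then $G$ has no cycle of length at most $2i$.*

**Proof.** Suppose that $ab$ lies on a shortest cycle, of length $j\le2i$. Choose $a'$ far from $a$ with the same $i$-type. It has a neighbor $b'$ with the same $(i-1)$-type as $b$.

The branches at $a,a'$ agree to level $i$, and those at $b,b'$ agree to level $i-1$. The switch is therefore $(\lceil j/2\rceil,\lfloor j/2\rfloor)$-matched with $\Pi=0$. This contradicts Proposition 10. ■

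## 6 Analysis of the Balancing Rounds

Now assume also that the class is generic. Write $x_Q$ for the common value of $x_v$ on a set $Q$ of vertices of equal degree. Until Round 3, any value of $\varepsilon$ allowed in Proposition 10 will do.

**Lemma 12.** *Let $Q$ have $\Theta(n)$ vertices, and let $f:Q\to\{0,\dots,k+1\}$ have generic mean $\mu$. Suppose that $|f(v)-f(v')|\le1$ whenever $v$ and $v'$ are far. Then $f$ takes only the values $\lfloor\mu\rfloor$ and $\lceil\mu\rceil$.*

**Proof.** At least $\eta|Q|/(k+1)$ vertices have $f\ge\lceil\mu\rceil$, and the same holds for $f\le\lfloor\mu\rfloor$. So every vertex is far from a vertex of each kind. ■

### 6.1 The first round

**Lemma 13.** *The graph $G$ obeys Round 1 and has no cycle shorter than $5$.*

**Proof.** The degree sum of $T$ exceeds that of $S$ by $\Theta(nk)$, so $T$ contains $\Theta(nk)$ edges. If $S$ contained an edge, we could switch it with a far edge inside $T$. This switch is $(1,1)$-matched with $\Pi=(x_S-x_T)^2>0$. Hence $S$ is independent.

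For $v\in T$, let $f(v)$ be its number of neighbors in $S$. Suppose that $v,v'\in T$ are far and $f(v)\ge f(v')+2$. Choose edges $vy$ and $v'y'$ with $y\in S$ and $y'\in T$. Their switch is $(2,1)$-matched, and (5) gives
$$\Pi=x_T\,\big(f(v)-1-f(v')\big)(x_S-x_T)^2>0.$$
This is impossible, so Lemma 12 applies to $f$, whose mean is $\kappa$.

The $2$-types are now $S$, $A$ and $B$, and each has $\Theta(n)$ vertices. Apply Corollary 11. ■

### 6.2 The second round

Let $u\in T$ be adjacent to $v$. For a given degree of $v$, the value $\pi_2(u,v)$ depends only on whether $u$ lies in $A$ or in $B$. The value for $B$ minus the value for $A$ is
$$\omega=\pm x_T(x_S-x_T)\ne0,$$
and this difference does not depend on the degree of $v$.

**Lemma 14.** *The graph $G$ obeys Round 2 and has no cycle shorter than $7$.*

**Proof.** Every vertex of $T$ has $d_T-\kappa+O(1)=\Theta(k)$ neighbors in $T$, and $|A|-|B|\ge2\eta|T|$. So $A$ contains $\Theta(nk)$ edges. An edge inside $B$ could be switched with a far edge inside $A$. This switch is $(2,2)$-matched with $\Pi=\omega^2>0$. Hence $B$ is independent.

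Let $Q\in\{S,A\}$, and let $g(v)$ be the number of neighbors of $v\in Q$ in $B$. Suppose that $v,v'\in Q$ are far and $g(v)\ge g(v')+2$. They have equally many neighbors in $T$, so there are edges $vy$ and $v'y'$ with $y\in B$ and $y'\in A$. Their switch is $(3,2)$-matched, and
$$\Pi=x_Q\,\big(g(v)-1-g(v')\big)\,\omega^2>0.$$
This is impossible, so Lemma 12 applies to $g$, whose mean is $\kappa_Q$.

The $3$-types are now $S_0,S_1,A_0,A_1$ and $B$, and each has $\Theta(n)$ vertices. Apply Corollary 11. ■

### 6.3 The third round cannot be completed

**Theorem 15.** *For every $\eta\in(0,1/10)$ there is $k_0$ such that no generic class with $k_0\le k\le2n^{1/10}$ contains a UMRG.*

**Proof.** Let $G$ be a UMRG in such a class. For $v\in B$ and $Q\in\{S,A\}$, let $h_Q(v)$ be the number of neighbors of $v$ in $Q_1$. It lies between $0$ and $c_Q$, and its mean is $\nu_Q$.

If $u\in Q$ is adjacent to $v\in B$, then by (5) the value $\pi_3(u,v)$ depends only on whether $u$ lies in $Q_0$ or in $Q_1$. The value for $Q_1$ minus the value for $Q_0$ is $x_Q\omega$.

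Let $v,v'\in B$ be far, with $h_Q(v)>0$ and $h_Q(v')<c_Q$. Choose edges $vy$ and $v'y'$ with $y\in Q_1$ and $y'\in Q_0$. By Lemma 14 their switch is $(4,3)$-matched, and
$$\Pi=x_Tx_Q\,\omega^2\Big[x_S\big(h_S(v)-h_S(v')\big)+x_A\big(h_A(v)-h_A(v')\big)-x_Q\Big].$$

Of the sets $S$ and $A$, let $L$ be the one of degree $k$ and $J$ the one of degree $k+1$. Then $x_J=\varepsilon x_L$, and Proposition 10 gives
$$h_L(v)-h_L(v')+\varepsilon\big(h_J(v)-h_J(v')\big)\le
\begin{cases}1&\text{if }h_L(v)>0\text{ and }h_L(v')<c_L,\\ \varepsilon&\text{if }h_J(v)>0\text{ and }h_J(v')<c_J.\end{cases}\tag{6}$$

First take $\varepsilon=1/(2k)$. The first line of (6) shows that $h_L$ differs by at most one between far vertices. By Lemma 12, $B$ splits into sets $B_0$ and $B_1$ on which $h_L$ equals $\lfloor\nu_L\rfloor$ and $\lceil\nu_L\rceil$. Both have $\Theta(n)$ vertices.

Let $v\in B_1$ and $v'\in B_0$ be far. The left side of (6) is at least $1-(k+1)/(2k)$, which exceeds $\varepsilon$. So the condition in the second line must fail:
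$$h_J(v)=0\quad\text{or}\quad h_J(v')=c_J.\tag{7}$$

Now take $\varepsilon=1/N_0$. If $h_J(v')>h_J(v)$, the second line of (6) applies with $v$ and $v'$ interchanged. So in every case
$$h_J(v')-h_J(v)\le N_0+1.\tag{8}$$

By (7) and (8), the two values $h_J(v)$ and $h_J(v')$ are either both at most $N_0+1$ or both at least $c_J-N_0-1$. These alternatives exclude each other for large $k$.

Any two vertices of $B_0$ are far from a common vertex of $B_1$, and conversely. Hence the same alternative holds throughout $B$. Averaging gives $\nu_J\le N_0+1$ or $c_J-\nu_J\le N_0+1$, and both contradict (3). ■

Combining this with Lemma 3 gives the main result.

**Theorem 16.** *For every $\gamma>0$ there is $k_0$ such that, whenever $k_0\le k\le2n^{1/10}$, a UMRG exists for at most a proportion $\gamma$ of the values of $m$ with $\lfloor2m/n\rfloor=k$. In particular, if $M/n\to\infty$ and $M\le n^{11/10}$, then a UMRG exists for only $o(M)$ values $m\le M$.*

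**Proof.** We may assume $\gamma<1$. Take $\eta=\gamma/25$ in Lemma 3 and Theorem 15. For the second statement, the values with $k<k_0$ and those in the last, incomplete range of $k$ number $O(n)=o(M)$. ■

## 7 Further Results for Dense Classes

In dense classes, the preference for mixed edges in Lemma 5 already conflicts with other values of $\varepsilon$. We build the competing graphs approximately and then correct their degrees.

**Lemma 17.** *Let $D\ge n$. A graph on $n$ vertices with $\sum_v|d_v-k|\le D$ can be made an almost regular member of the class $(n,m)$ by changing $O(D)$ edges.*

**Proof.** First add or delete $O(D)$ edges so that there are $m$. While the graph is not almost regular, take $u$ of largest degree and $v$ of smallest degree. Replace an edge $uy$ by $vy$, where $y\ne v$ is not adjacent to $v$. Each step lowers the total distance of the degrees from $\{k,k+1\}$, which starts at $O(D)$. ■

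### 7.1 Density above one half

**Lemma 18.** *Fix $\eta,c>0$, and let $n$ be large and $k\ge(\frac12+\eta)n$. Let $G$ and $G'$ be almost regular members of one class. If $G'$ has at least $cn^3$ fewer triangles than $G$, then $G$ is not a UMRG.*

**Proof.** Choose $\varepsilon$ with $\varepsilon^k=n^{-3/2}$. Then $r=\Theta(\log n/n)$ and $x_v\sim n^{-3/2}$. We expand the reliability of either graph.

By (1), a cut whose smaller side has at least $k/6$ vertices is closed with probability $n^{-\Omega(n)}$. This is negligible even after multiplication by $4^n$. If no cluster has more than $n/2$ vertices, then such a cut is closed.

For $i\le k/6$, (1) also gives $\sum_{|X|=i}|w(X)|\le n^i\varepsilon^{5ik/6}=n^{-i/4}$. Using (4) over all $|X|<n/2$, we obtain
$$\mathrm{Rel}=\sum_{|X|\le20}w(X)+o(n^{-9/2}).$$

Let $F$ have $i\le20$ vertices, none isolated. Its number of edges plus its number of bridges is at least $i$, as one checks on each component. By Lemma 4, the total absolute weight of all such $F$ is therefore $O((n^{-3/2}\log n)^i)$.

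Adjoining at most $20-i$ isolated vertices to $F$ in all possible ways multiplies its weight by
$$\prod_{v\notin V(F)}(1-x_v)+O(n^{-(21-i)/2}).$$
The graphs $F$ with $i\ge4$ contribute $o(n^{-9/2})$. So do the paths on three vertices, whose total is $O(n^3r^4n^{-9/2})$.

Put $y_v=x_v/(1-x_v)$, and let $\tau$ be the number of triangles. What remains is
$$\frac{\mathrm{Rel}}{\prod_v(1-x_v)}=1-\beta\sum_{uv\in E}y_uy_v-(2+o(1))\,r^3n^{-9/2}\tau+o(n^{-9/2}).$$

As in Lemma 5, the edge term is determined by the degrees up to
$$\frac\beta2\sum_{uv\in E}(y_u-y_v)^2=O(n^{-5}\log^4n).$$
The triangle term favors $G'$ by $\Omega(n^{-9/2}\log^3n)$. Hence $G'$ is more reliable at this $\varepsilon$. ■

We use a theorem of Chase (2020). If $0\le\ell\le b$, a graph with $a(b+1)+\ell$ vertices and maximum degree at most $b$ has at most $a\binom{b+1}3+\binom\ell3$ triangles.

**Theorem 19.** *Fix $\eta>0$. Let $n$ be large, let $(\frac12+\eta)n\le k\le(1-\eta)n$, and put $b=n-1-k$. Suppose that $s_1=\theta n/b$ and $s_2=(1-\theta)n/b$ both exceed $1$ and are at distance at least $\eta$ from the integers. Then the class contains no UMRG.*

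**Proof.** Let $G$ be a UMRG. Its complement has $s_1b$ vertices of degree $b-1$ and $s_2b$ vertices of degree $b$.

These degrees can be realized with at most one edge between the two sets. Indeed, the two degree sums have the same parity. If they are even, use two regular graphs. If they are odd, leave one vertex in each set short by one and join these two vertices.

By (1), Lemma 5 applies. So the complement of $G$ also has at most one edge between the two sets. Put $D(s)=\{s\}-\{s\}^3$, a Lipschitz function. Applying Chase's theorem to each set shows that the complement of $G$ has at most
$$\frac{b^3}6\big(s_1+s_2-D(s_1)-D(s_2)\big)+O(n^2)$$
triangles.

We now construct a complement with more triangles. Let $s=s_1+s_2=n/b$ and $\varphi=\{s\}$. Take $\lfloor s\rfloor-1$ disjoint cliques of order $b$. Add two cliques of order $(1+\varphi)b/2$, joined by a regular bipartite graph of degree $(1-\varphi)b/2$. Up to $O(n^2)$, the number of triangles in this last component is
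$$b^3\Big[\frac13\Big(\frac{1+\varphi}2\Big)^3+\frac{1+\varphi}2\Big(\frac{1-\varphi}2\Big)^2\Big]=\frac{b^3}6(1+\varphi^3).$$
Rounding and Lemma 17 change $O(n)$ edges. We obtain an almost regular $G'$ in the class whose complement has $\frac{b^3}6(s-D(s))+O(n^2)$ triangles.

With $\varphi_i=\{s_i\}$, direct calculation gives
$$D(s_1)+D(s_2)-D(s)=\begin{cases}3\varphi_1\varphi_2(\varphi_1+\varphi_2)&\text{if }\varphi_1+\varphi_2\le1,\\ 3(1-\varphi_1)(1-\varphi_2)(\varphi_1+\varphi_2)&\text{otherwise.}\end{cases}$$
This is at least $6\eta^3$.

The triangles in a graph and in its complement together number $\binom n3-\frac12\sum_vd_v(n-1-d_v)$ (Goodman 1959). So $G'$ has $\Omega(n^3)$ fewer triangles than $G$, contradicting Lemma 18. ■

### 7.2 Small positive density

**Theorem 20.** *For every $\eta\in(0,1/10)$ there is $\alpha_0>0$ with the following property. Fix $\delta>0$ and let $n$ be large. If $\delta n\le k\le\alpha_0n$ and $\theta$ is generic, then the class contains no UMRG.*

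**Proof.** For infinitely many $N$, Alon (1994) constructs a triangle-free $d$-regular graph on $N$ vertices with $d=\Theta(N^{2/3})$ whose nontrivial eigenvalues $\lambda_i$ are all $O(N^{1/3})$. For these graphs $\sum_{i\ge2}(\lambda_i/d)^4=O(N^{-1/3})$. Fix one for which this sum is at most $\eta^4/8$, and put $\alpha_0=\min(d/N,\eta/10)$.

Let $G$ be a UMRG. The set $T$ contains at least $\eta nk/2$ edges. If $S$ contained an edge, at most $2(k+1)^2$ of these would have an end adjacent to it. Switching it with one of the others would add two mixed edges. By (1) and Lemma 6, this contradicts Lemma 5. Hence $S$ is independent.

For a connected almost regular $H$ in the class, let $P$ be the transition matrix of simple random walk, with eigenvalues $1=\mu_1>\mu_2\ge\cdots\ge\mu_n$. The matrix-tree theorem gives
$$t(H)=\frac{\prod_vd_v}{2m}\prod_{i\ge2}(1-\mu_i).$$
Write
$$\log(1-\mu)=-\mu-\frac{\mu^2}2-\frac{\mu^3}3-\rho(\mu),\qquad \rho(\mu)=\int_0^\mu\frac{z^3}{1-z}\,dz.$$
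Then $\rho(\mu)\ge\mu^4/8$ on $[-1,1)$, and $\rho(\mu)\le\mu^4/2$ for $|\mu|\le1/2$. Since $\operatorname{tr}P=0$ and $\operatorname{tr}P^2=n/k+o(1)$,
$$\log t(H)=\Lambda-\tfrac13\operatorname{tr}P^3-\sum_{i\ge2}\rho(\mu_i)+o(1),$$
where $\Lambda$ depends only on the class.

For $G$, let $\sigma=d_S|S|/(d_T|T|)\ge\eta$. The function equal to $1$ on $S$ and $-\sigma$ on $T$ has degree-weighted Rayleigh quotient $-\sigma$. So $\mu_n\le-\eta$. As $\operatorname{tr}P^3\ge0$,
$$\log t(G)\le\Lambda-\eta^4/8+o(1).$$

Now blow up Alon's graph evenly to $n$ vertices, and keep each edge independently with probability $kN/(dn)$. With high probability, all degrees are $k+o(n)$ and the number of closed walks of length four is $k^4\sum_{i\ge1}(\lambda_i/d)^4+o(n^4)$. Apply Lemma 17, which changes $o(n^2)$ edges.

The resulting graph $G'$ has $\operatorname{tr}P^3=o(1)$ and $\sum_{i\ge2}\mu_i^4\le\eta^4/8+o(1)$. In particular it is connected, and
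$$\log t(G')\ge\Lambda-\eta^4/16-o(1).$$
This contradicts Lemma 2. ■

The two theorems give the remaining part of our answer to Question 1.

**Corollary 21.** *Let $n\to\infty$.*
1. *If $k/n\to\alpha\in(\frac12,1)$, then a proportion at least $2\alpha-1-o(1)$ of the classes with this $k$ contain no UMRG.*
2. *A proportion at least $\frac14-o(1)$ of all classes on $n$ vertices contain no UMRG.*
3. *Among the classes with $m\le\alpha n^2$, the upper limit of the proportion that contain a UMRG tends to $0$ as $\alpha\to0$.*

**Proof.** Theorem 19 covers all $\theta\in(b/n,1-b/n)$ apart from boundedly many intervals of total length $O(\eta)$. Letting $\eta\to0$ gives part 1. Each value of $k$ accounts for about $n/2$ classes, and $\int_{1/2}^1(2\alpha-1)\,d\alpha=\frac14$, which gives part 2. For part 3, apply Theorem 20, let $\delta\to0$, and note that the non-generic values of $\theta$ have measure $4\eta$. ■
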